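\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
\newcommand{\lh}{\mathbin{\leftharpoonup}}
\newcommand{\rh}{\mathbin{\rightharpoonup}}
\newcommand{\HL}{\mathcal{HL}}
\newcommand{\LZ}{\mathcal{LZ}}
\newcommand{\Extd}{\mathrm{ExtdL}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Classifying extending structures of Leibniz algebras]
{Classifying extending structures of Leibniz algebras.\\ A short proof}
\author{Claude}
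\date{Autonomous unpublished manuscript}
\subjclass[2020]{17A32, 17B56}
\keywords{Leibniz algebra, extending structures problem, unified product,
complements}

\begin{abstract}
Let $E=\g\oplus V$ be a vector space whose summand $\g$ is a Leibniz
algebra. Agore and Militaru described the Leibniz brackets on $E$ that
extend the bracket of $\g$ by six bilinear maps subject to fourteen
axioms, and classified them by two explicit quotient sets
$\HL^2_{\g}(V,\g)$ and $\HL^2(V,\g)$. We give a short and complete proof
of their theorem, over any field and in any dimension. The six maps are
treated as restrictions of two products on $E$. The fourteen axioms are
then instances of one identity and of its symmetrization, and the six
transformation rules come from a computation of one line. As an
application we show that the axioms are independent.
\end{abstract}

\maketitle

\section*{Introduction}

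Leibniz algebras go back to Bloh \cite{Bl} and Loday \cite{Lo}, and
their abelian extensions were classified by Loday and Pirashvili
\cite{LP}. If the given algebra is required to be only a subalgebra, and
not an ideal, one arrives at the following question. Agore and Militaru
studied it for Lie algebras in \cite{AMLie} and for Leibniz algebras in
\cite{AM}.

\smallskip
\noindent\textbf{Extending structures problem.} \textit{A subspace $\g$
of a vector space $E$ carries a Leibniz bracket. Find all its extensions
to a Leibniz bracket on $E$, and decide when two of them are isomorphic
by a map that fixes $\g$ pointwise.}
\smallskip

The main theorem of \cite{AM}, Theorem 2.9 there, gives the answer in
terms of a complement $V$ of $\g$. The extensions correspond to systems
of six bilinear maps satisfying fourteen axioms (L1)--(L14), and
isomorphism corresponds to six explicit transformation rules. The
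original proof consists of three computations. The Leibniz identity is
expanded on eight kinds of triples, with details left to the reader
\cite[Theorem 2.3]{AM}. An arbitrary extension is reconstructed as a
unified product \cite[Theorem 2.5]{AM}. Finally, the morphisms between
unified products are computed separately on each kind of pair
\cite[Lemma 2.6]{AM}.

The closest later work is that of Liu, Wan and Zhou
\cite[Theorems 3.1, 3.4 and 3.5]{LWZ}, who prove the corresponding
bijections for every variety defined by multilinear identities. They
note that the reconstruction step is only the decomposition of a
multilinear map into components, and we use this observation. In their
general theorem the axioms are by definition the equations that result
from expanding the identities of the variety, and the transformation
rules are sums indexed by binary words. To recover the statement of
\cite{AM} one must still carry out these expansions. A different
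approach uses the twilled and proto-twilled Leibniz algebras of Sheng
and Tang \cite{ST}: the Leibniz identity on a direct sum becomes five
equations in Balavoine's graded Lie algebra, see
\cite[Section 3]{DMM}. These too must be expanded to give (L1)--(L14),
and as written they require $2\neq 0$.

We shorten the proof by changing the order of the work. The arguments
above first split the bracket according to both its inputs and its
output, and then compute with the pieces. We split only the output,
\[
[a,b]=a\circ b+a\bullet b,\qquad a\circ b\in\g,\quad a\bullet b\in V,
\]
and compute once, for arbitrary elements of $E$. This gives the
one-line formulas \eqref{A}, \eqref{B} and \eqref{C} below. The inputs
are specialized last, when all that remains is to call $\circ$ and
$\bullet$ by the names of their restrictions. There is no reconstruction
theorem, no separate calculation for each kind of pair or triple, and no
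auxiliary formalism.

The theorem is elementary, and what we claim is economy in its proof,
not a new tool. Writing a bracket as the sum of two projections is an
old device, familiar from reductive homogeneous spaces \cite{No}.
Formula \eqref{B} is the classical identity $[a,[b,c]+[c,b]]=0$, and the
idea of using it in place of two of the eight cases is, in components,
already in \cite{AM}. No result from the literature is used in the
proofs.

Section~\ref{se:prel} fixes the notation. Section~\ref{se:unif} contains
the whole proof: Theorem~\ref{th:descr} describes the extensions and
Theorem~\ref{th:main} classifies them. Section~\ref{se:appl} is not
needed for these results. It shows that none of the fourteen axioms can
be dropped, a property aimed at but not proved in \cite{AM}, and
recovers the classification of complements.

\section{Preliminaries}\label{se:prel}

The ground field $k$ is arbitrary and dimensions may be infinite. A
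\emph{bracket} on a vector space $E$ is any bilinear map
$[-,-]:E\times E\to E$. It is a \emph{Leibniz bracket} if
\begin{equation}\label{leib}
[a,[b,c]]=[[a,b],c]-[[a,c],b]
\end{equation}
for all $a,b,c\in E$. We fix a Leibniz algebra $\g$, a vector space
$E\supseteq\g$ and a complement $V$ of $\g$ in $E$, and we identify
$\g\times V$ with $E$ by $(g,x)\mapsto g+x$. Throughout, $g,h\in\g$,
$x,y,z\in V$ and $a,b,c\in E$. An element is \emph{pure} if it lies in
$\g$ or in $V$. A bracket on $E$ \emph{extends} $\g$ if on
$\g\times\g$ it agrees with the given one.

A linear map $\varphi:E\to E$ \emph{stabilizes} $\g$ if it fixes $\g$
pointwise, and \emph{co-stabilizes} $V$ if $\varphi(a)$ and $a$ always
have the same $V$-component. The maps that stabilize $\g$ are exactly
the maps
\begin{equation}\label{phi}
\varphi_{r,v}(g+x)=g+r(x)+v(x),\qquad
r:V\to\g\ \text{ and }\ v:V\to V\ \text{ linear}.
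\end{equation}
Since $\varphi_{r,v}$ is the identity on $\g$ and induces $v$ on
$E/\g\cong V$, it is bijective if and only if $v$ is. It co-stabilizes
$V$ if and only if $v=\Id_V$.

Consider the set of Leibniz brackets on $E$ that extend $\g$. Its
quotient by isomorphisms that stabilize $\g$ is denoted by
$\Extd(E,\g)$. Its quotient by isomorphisms that stabilize $\g$ and
co-stabilize $V$ is denoted by $\Extd'(E,\g)$.

\section{Unified products and their classification}\label{se:unif}

The definitions and the numbering of the axioms are those of \cite{AM}.
All products bind more tightly than addition.

\begin{definition}\label{de:datum}
An \emph{extending datum} $\Omega=(\lt,\rt,\lh,\rh,f,\{-,-\})$ of $\g$
through $V$ consists of bilinear maps
\begin{align*}
\rt&:V\times\g\to\g, & \lh&:\g\times V\to\g, & f&:V\times V\to\g,\\
\lt&:V\times\g\to V, & \rh&:\g\times V\to V, & \{-,-\}&:V\times V\to V.
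\end{align*}
It defines on $E$ the bracket
\[
[g+x,h+y]_\Omega=\bigl([g,h]+x\rt h+g\lh y+f(x,y)\bigr)
+\bigl(x\lt h+g\rh y+\{x,y\}\bigr).
\]
When this is a Leibniz bracket, $\Omega$ is a \emph{Leibniz extending
structure} and $\g\ltimes_\Omega V:=(E,[-,-]_\Omega)$ is its
\emph{unified product}. The Leibniz extending structures form the set
$\LZ(\g,V)$.
\end{definition}

Given any bracket on $E$, let $a\circ b\in\g$ and $a\bullet b\in V$ be
the components of $[a,b]$. For $[-,-]_\Omega$ these two products have
the multiplication table
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
(a,b) & (g,h) & (x,h) & (g,y) & (x,y)\\ \hline
a\circ b\in\g & [g,h] & x\rt h & g\lh y & f(x,y)\\
a\bullet b\in V & 0 & x\lt h & g\rh y & \{x,y\}
\end{array}
\end{equation}
Below, the symbol $*$ stands for either $\circ$ or $\bullet$.

\begin{theorem}\label{th:descr}
The map $\Omega\mapsto[-,-]_\Omega$ is a bijection from the extending
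data onto the brackets on $E$ that extend $\g$. Moreover,
$\Omega\in\LZ(\g,V)$ if and only if, for all $g,h\in\g$ and
$x,y,z\in V$:
{\small
\begin{enumerate}
\item[(L1)] $x\lt[g,h]=(x\lt g)\lt h-(x\lt h)\lt g$;
\item[(L2)] $x\rt[g,h]=[x\rt g,h]-[x\rt h,g]+(x\lt g)\rt h-(x\lt h)\rt g$;
\item[(L3)] $[g,h]\rh x=g\rh(h\rh x)+(g\rh x)\lt h$;
\item[(L4)] $[g,h]\lh x=[g,h\lh x]+[g\lh x,h]+g\lh(h\rh x)+(g\rh x)\rt h$;
\item[(L5)] $x\rt f(y,z)=f(x,y)\lh z-f(x,z)\lh y
 +f(\{x,y\},z)-f(\{x,z\},y)-f(x,\{y,z\})$;
\item[(L6)] $x\lt f(y,z)=f(x,y)\rh z-f(x,z)\rh y
 +\{\{x,y\},z\}-\{\{x,z\},y\}-\{x,\{y,z\}\}$;
\item[(L7)] $\{x,y\}\rt g=x\rt(y\rt g)+(x\rt g)\lh y
 +f(x,y\lt g)+f(x\lt g,y)-[f(x,y),g]$;
\item[(L8)] $\{x,y\}\lt g=x\lt(y\rt g)+(x\rt g)\rh y
 +\{x,y\lt g\}+\{x\lt g,y\}$;
\item[(L9)] $g\rh\{x,y\}=(g\lh x)\rh y-(g\lh y)\rh x
 +\{g\rh x,y\}-\{g\rh y,x\}$;
\item[(L10)] $g\lh\{x,y\}=(g\lh x)\lh y-(g\lh y)\lh x
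 +f(g\rh x,y)-f(g\rh y,x)-[g,f(x,y)]$;
\item[(L11)] $[g,h\lh x]+[g,x\rt h]+g\lh(h\rh x)+g\lh(x\lt h)=0$;
\item[(L12)] $x\rt(y\rt g)+x\rt(g\lh y)+f(x,y\lt g)+f(x,g\rh y)=0$;
\item[(L13)] $x\lt(y\rt g)+x\lt(g\lh y)+\{x,y\lt g\}+\{x,g\rh y\}=0$;
\item[(L14)] $g\rh(h\rh x)+g\rh(x\lt h)=0$.
\end{enumerate}}
\end{theorem}

\begin{proof}
By bilinearity, a bracket on $E$ amounts to an arbitrary choice of the
eight bilinear maps in a table of the shape \eqref{table}. Extending
$\g$ prescribes the column $(g,h)$, and the other six entries form an
extending datum. This is the first assertion.

The two components of the Leibniz identity \eqref{leib} are
\begin{equation}\label{A}\tag{A}
a*(b\circ c+b\bullet c)=(a\circ b+a\bullet b)*c-(a\circ c+a\bullet c)*b.
\end{equation}
Call this equation $\mathrm A(a,b,c)$. Its right-hand side changes sign
when $b$ and $c$ are exchanged. Hence, if $\mathrm A(a,b,c)$ holds, then
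$\mathrm A(a,c,b)$ is equivalent to the sum $\mathrm B(a,b,c)$ of the
two equations:
\begin{equation}\label{B}\tag{B}
a*(b\circ c+b\bullet c+c\circ b+c\bullet b)=0.
\end{equation}
By trilinearity it suffices to impose \eqref{A} on pure elements. It
holds on $\g\times\g\times\g$ because $\g$ is a Leibniz algebra, and we
may replace $\mathrm A(g,x,h)$ and $\mathrm A(x,g,y)$ by
$\mathrm B(g,h,x)$ and $\mathrm B(x,y,g)$. So \eqref{leib} is equivalent
to the following seven rows, in which the inner products have been given
their names from \eqref{table}.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|cc}
 & & \circ & \bullet\\ \hline
\mathrm A(x,g,h) & x*[g,h]=(x\rt g+x\lt g)*h-(x\rt h+x\lt h)*g
 & \mathrm{L2} & \mathrm{L1}\\
\mathrm A(g,h,x) & g*(h\lh x+h\rh x)=[g,h]*x-(g\lh x+g\rh x)*h
 & \mathrm{L4} & \mathrm{L3}\\
\mathrm A(x,y,z) & x*(f(y,z)+\{y,z\})=(f(x,y)+\{x,y\})*z-(f(x,z)+\{x,z\})*y
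 & \mathrm{L5} & \mathrm{L6}\\
\mathrm A(x,y,g) & x*(y\rt g+y\lt g)=(f(x,y)+\{x,y\})*g-(x\rt g+x\lt g)*y
 & \mathrm{L7} & \mathrm{L8}\\
\mathrm A(g,x,y) & g*(f(x,y)+\{x,y\})=(g\lh x+g\rh x)*y-(g\lh y+g\rh y)*x
 & \mathrm{L10} & \mathrm{L9}\\
\mathrm B(g,h,x) & g*(h\lh x+h\rh x+x\rt h+x\lt h)=0
 & \mathrm{L11} & \mathrm{L14}\\
\mathrm B(x,y,g) & x*(y\rt g+y\lt g+g\lh y+g\rh y)=0
 & \mathrm{L12} & \mathrm{L13}
\end{array}
\]}%
Every summand to which $*$ is applied is pure, so \eqref{table} also
names each outer product. For $*=\circ$ and for $*=\bullet$ each row is
then, term by term, the axiom shown on its right, up to moving terms
across the equality sign. For example, the two readings of the second
row are
\begin{align*}
[g,h\lh x]+g\lh(h\rh x)&=[g,h]\lh x-[g\lh x,h]-(g\rh x)\rt h,\\
0+g\rh(h\rh x)&=[g,h]\rh x-0-(g\rh x)\lt h,
\end{align*}
which are (L4) and (L3).
\end{proof}

We turn to the classification.

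\begin{definition}\label{de:equiv}
Let $\Omega,\Omega'\in\LZ(\g,V)$, the maps of $\Omega'$ being marked by
primes. We write $\Omega\equiv\Omega'$ if there are a linear map
$r:V\to\g$ and a linear automorphism $v$ of $V$ such that, for all
$g\in\g$ and $x,y\in V$,
\begin{align*}
x\lt g&=v^{-1}\bigl(v(x)\lt' g\bigr),\tag{T1}\\
x\rt g&=[r(x),g]+v(x)\rt' g-rv^{-1}\bigl(v(x)\lt' g\bigr),\tag{T2}\\
g\rh x&=v^{-1}\bigl(g\rh' v(x)\bigr),\tag{T3}\\
g\lh x&=[g,r(x)]+g\lh' v(x)-rv^{-1}\bigl(g\rh' v(x)\bigr),\tag{T4}\\
\{x,y\}&=v^{-1}\bigl(r(x)\rh' v(y)+v(x)\lt' r(y)+\{v(x),v(y)\}'\bigr),
 \tag{T5}\\
f(x,y)&=[r(x),r(y)]+r(x)\lh' v(y)+v(x)\rt' r(y)+f'(v(x),v(y))\tag{T6}\\
&\quad-rv^{-1}\bigl(r(x)\rh' v(y)+v(x)\lt' r(y)+\{v(x),v(y)\}'\bigr).
\end{align*}
We write $\Omega\approx\Omega'$ if this can be achieved with $v=\Id_V$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.9]{AM}}]\label{th:main}
Both $\equiv$ and $\approx$ are equivalence relations on $\LZ(\g,V)$,
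and $\Omega\mapsto\g\ltimes_\Omega V$ induces bijections
\begin{align*}
\HL^2_{\g}(V,\g):=\LZ(\g,V)/{\equiv}\ &\longrightarrow\ \Extd(E,\g),\\
\HL^2(V,\g):=\LZ(\g,V)/{\approx}\ &\longrightarrow\ \Extd'(E,\g).
\end{align*}
\end{theorem}

\begin{proof}
Let $\varphi=\varphi_{r,v}$ with $v$ bijective. By \eqref{phi},
\[
\varphi\bigl([a,b]_\Omega\bigr)
=\bigl(a\circ b+r(a\bullet b)\bigr)+v(a\bullet b).
\]
Comparing components with $[\varphi a,\varphi b]_{\Omega'}$, we see that
$\varphi:\g\ltimes_\Omega V\to\g\ltimes_{\Omega'}V$ is an isomorphism if
and only if
\begin{equation}\label{C}\tag{C}
a\bullet b=v^{-1}(\varphi a\bullet'\varphi b),\qquad
a\circ b=\varphi a\circ'\varphi b-rv^{-1}(\varphi a\bullet'\varphi b)
\end{equation}
for all pure $a,b$. For $a,b\in\g$ this is automatic, since $\varphi$
fixes $\g$ and both brackets extend $\g$. For $(a,b)=(x,g)$, $(g,x)$ and
$(x,y)$, the product $\varphi a*'\varphi b$ is respectively
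\[
(r(x)+v(x))*'g,\qquad g*'(r(x)+v(x)),\qquad (r(x)+v(x))*'(r(y)+v(y)).
\]
Again all summands are pure. Read through \eqref{table}, the equations
\eqref{C} are therefore (T1)--(T2), (T3)--(T4) and (T5)--(T6),
respectively.

Thus $\Omega\equiv\Omega'$ if and only if the unified products are
isomorphic by a map that stabilizes $\g$, and $\Omega\approx\Omega'$ if
and only if they are isomorphic by a map that also co-stabilizes $V$.
By Theorem~\ref{th:descr}, $\Omega\mapsto[-,-]_\Omega$ is a bijection
from $\LZ(\g,V)$ onto the Leibniz brackets that extend $\g$. We have
just shown that it carries $\equiv$ and $\approx$ to the equivalence
relations defining $\Extd(E,\g)$ and $\Extd'(E,\g)$, and all the
assertions follow.
\end{proof}

\section{Applications}\label{se:appl}

\subsection*{Independence of the axioms}
The seven rows in the proof of Theorem~\ref{th:descr} also show how to
violate one axiom at a time.

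\begin{proposition}\label{pr:indep}
Over any field, for each of the axioms {\rm (L1)--(L14)} there is an
extending datum, with $\g$ abelian and $\dim E=5$, that violates this
axiom and satisfies the other thirteen.
\end{proposition}

\begin{proof}
Put $J(a,b,c)=[a,[b,c]]-[[a,b],c]+[[a,c],b]$. Equations \eqref{A} and
\eqref{B} express the vanishing of a component of $J(a,b,c)$ and of
$J(a,b,c)+J(a,c,b)$, respectively.

Locate the given axiom in the seven rows, and divide a basis
$e_1,\dots,e_5$ of $E$ between $\g$ and $V$ as follows. Place
$e_1,e_2,e_3$ in the same summands as the three arguments of its row.
Place $e_4$ in $V$. Place $e_5$ in $\g$ if the axiom is in the column
$\circ$, and in $V$ otherwise. Let the only non-zero brackets of basis
vectors be
\begin{align*}
[e_1,e_3]&=e_4, & [e_4,e_2]&=e_5 && \text{for a row of kind A},\\
[e_3,e_2]&=e_4, & [e_1,e_4]&=e_5 && \text{for a row of kind B}.
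\end{align*}
Each has an argument in $V$, so the bracket extends the zero bracket of
$\g$. Note that if $e_2$ and $e_3$ lie in different summands, then
$(e_1,e_3,e_2)$ has the form $(g,x,h)$ or $(x,g,y)$ and belongs to no
row. Otherwise it belongs to the same row as $(e_1,e_2,e_3)$.

In the first case the only non-zero values of $J$ on basis vectors are
$J(e_1,e_2,e_3)=e_5$ and $J(e_1,e_3,e_2)=-e_5$. So \eqref{B} holds
everywhere, and only the chosen row fails. In the second case $e_2$ and
$e_3$ lie in different summands and the only non-zero value is
$J(e_1,e_3,e_2)=e_5$. So the five rows of kind A hold, and again only
the chosen row fails. In both cases it fails exactly in the component
that contains $e_5$.
\end{proof}

\subsection*{Classifying complements}
Suppose that $E$ is a Leibniz algebra in which both $\g$ and $V$ are
subalgebras, so that its datum $\Omega'$ has $f'=0$. For a linear map
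$r:V\to\g$ put
\[
[x,y]_r=\{x,y\}'+x\lt' r(y)+r(x)\rh' y.
\]
Following \cite{AM}, call $r$ a \emph{deformation map} if, for all
$x,y\in V$,
\[
r([x,y]_r)=[r(x),r(y)]+r(x)\lh' y+x\rt' r(y).
\]
Write $r\sim R$ if some linear automorphism $\sigma$ of $V$ satisfies
$\sigma([x,y]_r)=[\sigma x,\sigma y]_R$ for all $x,y\in V$. The argument
of \cite[Section 5]{AM}, which views complements as graphs, now needs no
further computation.

\begin{corollary}[{\cite[Theorem 5.5]{AM}}]
The map $r\mapsto(V,[-,-]_r)$ induces a bijection from the deformation
maps modulo $\sim$ onto the isomorphism classes of subalgebras of $E$
complementary to $\g$.
\end{corollary}

\begin{proof}
The subspaces complementary to $\g$ are the graphs $\varphi(V)$, where
$\varphi=\varphi_{r,\Id_V}$. Let $\Omega$ be the datum of the bracket
$\varphi^{-1}[\varphi a,\varphi b]_{\Omega'}$. By the proof of
Theorem~\ref{th:main}, it is given by (T1)--(T6) with $v=\Id_V$. The
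graph $\varphi(V)$ is a subalgebra exactly when $f=0$, which by (T6)
says that $r$ is a deformation map. In that case (T5) shows that
$\varphi$ maps $(V,[-,-]_r)$ isomorphically onto $\varphi(V)$. Finally,
$r\sim R$ says precisely that $(V,[-,-]_r)\cong(V,[-,-]_R)$.
\end{proof}

\end{document}
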